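# Thermal false vacuum decay in coherently coupled spin mixtures beyond the scalar approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A metastable ferromagnetic superfluid decays by nucleating bubbles of opposite magnetization. Existing instanton theories of this process freeze the total density and lock the relative phase. In this article we remove both approximations for a one-dimensional mixture. We bound the nucleation barrier of the full two-component Gross-Pitaevskii theory from both sides, within 2% for sodium. At typical parameters, the density response lowers the barrier by about 1% on one branch of the hysteresis cycle and by about 45% on the other. In the incompressible limit we obtain the critical bubble, its energy and its longitudinal determinant in closed form throughout the metastable region. Two-sided bounds on the phase determinant and on the growth rate then give a rate prefactor with no adjustable constant.

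## I. Introduction

A fluid driven across a first-order transition can remain in the wrong phase for a long time. Its lifetime is set by the rare fluctuation that creates a bubble large enough to grow [1,2].

Coherently coupled spin mixtures make this process accessible in the laboratory. A central result reviewed by Cominotti *et al.* [3] is the observation of false vacuum decay in a sodium superfluid [4], whose temperature dependence has since been measured [5]. The data were compared with an instanton energy valid near the edge of the hysteresis region, and the prefactor was fitted.

The most complete theory to date is that of Rozas Garcia and Hofmann [6]. They keep the magnetization as the only field and evaluate the barrier and the fluctuation determinant numerically, with closed forms in limiting cases. Their dynamical prefactor depends on a phenomenological inertia and damping. Simulations by Sivasankar *et al.* [7] show that the relative phase takes part in the decay, and those authors call for an instanton theory that includes it.

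Below we first set up the model and solve the scalar problem exactly. We then release the density, which changes the barrier, and the relative phase, which changes the prefactor and fixes the dynamics. All quoted numbers are evaluations of the displayed formulas. No simulation or fit is involved.

## II. Theory

We consider a uniform one-dimensional mixture of atoms of mass $m$, with Rabi coupling $\Omega_R>0$ and detuning $\delta$. As in Ref. [3], we write

$$g=\frac{g_{\uparrow\uparrow}+g_{\downarrow\downarrow}}{2},\qquad \delta g=g-g_{\uparrow\downarrow}<0,\qquad \Delta g=\frac{g_{\downarrow\downarrow}-g_{\uparrow\uparrow}}{2}.$$

The false vacuum has density $n$, and $\hbar\delta_{\rm eff}=\hbar\delta+n\Delta g$. The units of length, time and energy are $\xi=\hbar/\sqrt{2mn|\delta g|}$, $\hbar/(n|\delta g|)$ and $E_0=n^2|\delta g|\xi/2$. Four parameters remain:

$$a=-\frac{\hbar\delta_{\rm eff}}{n|\delta g|},\quad c=\frac{\hbar\Omega_R}{n|\delta g|},\quad b=-\frac{\Delta g}{|\delta g|},\quad \eta=\frac{|\delta g|}{g+g_{\uparrow\downarrow}}.$$

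Let $n\rho$ be the total density, $Z=\sin\theta$ the magnetization, $X=\cos\theta\ge0$, and $\phi$ the relative phase. A subscript $F$ denotes the false vacuum. We label the states so that $Z_F>0$ and take $a>0$.

Measured from the false vacuum, the grand-canonical Gross-Pitaevskii energy is exactly

$$K=\int dx\Big[\frac{\rho'^2}{2\rho}+\frac\rho2(\theta'^2+X^2\phi'^2)+2\rho j^2+c\rho X(1-\cos\phi)+U\Big].\tag{1}$$

Here $j$ is the population-weighted mean of the two phase gradients, and

$$U=\tfrac12G\rho^2-M\rho+\tfrac12G_F,\tag{2}$$

$$G=\eta^{-1}+2h,\qquad h=bZ-\tfrac12Z^2,$$

$$M=G_F+N,\qquad N=c(X-X_F)+(b-a)(Z-Z_F).$$

The chemical potential has been eliminated by requiring $\partial_\rho U=0$ in the false vacuum.

The barrier $B$ is the infimum of the highest energy met along a continuous path of configurations that leads from the false vacuum to $K<0$. All configurations approach the false vacuum, up to a common phase, as $x\to\pm\infty$.

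The incompressible limit $\eta\to0$ fixes $\rho=1$ and decouples $j$. It is the Landau-Lifshitz ferromagnet of Ref. [3], with potential

$$v(\theta)=U(1,\theta)=h-h_F-N=V(\theta)-V(\theta_F),\qquad V=aZ-\tfrac12Z^2-cX.$$

Setting also $\phi=0$ gives the scalar model of Refs. [4–6].

It is convenient to define $q^2=c/X_F$. Stationarity of $V$ at $\theta_F$ gives $a=Z_F(1-q^2)$, and the curvature there is $k^2=q^2-X_F^2$. Writing $q=\cos\alpha$, the metastable region becomes $0<\alpha<\theta_F<\pi/2$, with

$$a=\sin\theta_F\sin^2\alpha,\quad c=\cos\theta_F\cos^2\alpha,\quad k^2=\cos^2\alpha-\cos^2\theta_F.\tag{3}$$

In this limit, coexistence corresponds to $\alpha\to0$ and the spinodal to $\alpha\to\theta_F$.

With $\chi=\theta_F-\theta$ and $\gamma=(\theta_F+\theta)/2$, the potential factorizes:

$$v=q^2(1-\cos\chi)-\tfrac12(Z-Z_F)^2=2\sin^2\tfrac\chi2\,(q^2-\cos^2\gamma).\tag{4}$$

For $|\theta|\le\theta_F$ we also have

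$$W\equiv X^2-2v=X_F^2+2a(Z_F-Z)+2c(X-X_F)>0,\tag{5}$$

so that $v<1/2$ in this interval.

## III. The atomic system

The experiments use the sodium states $|{\downarrow}\rangle=|1,-1\rangle$ and $|{\uparrow}\rangle=|2,-2\rangle$, called mixture $B$ in Ref. [3]. The scattering lengths are $a_{\downarrow\downarrow}=54.5\,a_0$ and $a_{\uparrow\uparrow}=a_{\uparrow\downarrow}=64.3\,a_0$, which gives $\eta=0.0396$. A typical spin interaction energy is $n|\delta g|/2\pi\hbar=1.2$ kHz.

A false vacuum polarized toward $|{\uparrow}\rangle$, as in Refs. [4,5], has $b=+1$. The opposite branch of the hysteresis cycle follows by exchanging the labels and has $b=-1$.

We illustrate the results at the reference point $\theta_F=60^\circ$, $\alpha=45^\circ$, where $c=1/4$, $a=\sqrt3/4$ and $k=1/2$. It corresponds to $\Omega_R/2\pi=300$ Hz and a detuning about 40 Hz from the spinodal, close to the experimental conditions.

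## IV. Critical bubble

(*Incompressible limit*) — Throughout the metastable region, the critical bubble and its energy are

$$\cot\frac{\chi(x)}2=\frac{\sin2\theta_F+\sin2\alpha\,\cosh kx}{2k^2},\tag{6}$$

$$B_0=4\Big[k-a\,\mathrm{artanh}\frac{k}{Z_F}-c\,\arctan\frac{k}{X_F}\Big].\tag{7}$$

To derive them, insert $u=\cot(\chi/2)$ in the first integral $\theta'^2=2v$. Since $\cos\gamma=(X_Fu+Z_F)\sin(\chi/2)$, Eq. (4) gives

$$u'^2=q^2(1+u^2)-(X_Fu+Z_F)^2=\frac{(k^2u-X_FZ_F)^2-q^2(1-q^2)}{k^2}.$$

This is solved by Eq. (6). The center of the bubble reaches $\theta_t=2\alpha-\theta_F>-\theta_F$.

The energy is

$$B_0=\int\theta'^2dx=8\int_\alpha^{\theta_F}\sin(\theta_F-\gamma)\sqrt{q^2-\cos^2\gamma}\;d\gamma.$$

Expanding the sine splits it into two elementary integrals,

$$B_0=8Z_F\int_{\sin\alpha}^{Z_F}\sqrt{t^2-\sin^2\alpha}\,dt-8X_F\int_{X_F}^{q}\sqrt{q^2-t^2}\,dt,$$

which give Eq. (7) after using Eq. (3).

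The operator $L_\parallel=-\partial_x^2+\partial_\theta^2V$ governs fluctuations of $\theta$. Let $D_\parallel$ be the modulus of its determinant, with the zero mode removed, divided by the false-vacuum determinant. If $\chi\simeq\Theta e^{-k|x|}$ at large distance, then $D_\parallel=B_0/(2k^3\Theta^2)$, a standard result quoted as Eq. (37) of Ref. [6]. Equation (6) gives $\Theta=8k^2/\sin2\alpha$, and therefore

$$D_\parallel=\frac{B_0\sin^22\alpha}{128\,k^7}.\tag{8}$$

The known results are limits of these formulas. For $k\to0$ one finds $B_0\simeq8k^5/(15X_F^2Z_F^2)$, the $(a_c-a)^{5/4}$ law of Ref. [4], where $a_c=(1-c^{2/3})^{3/2}$. For $a\to0$ one recovers Eqs. (18) and (38) of Ref. [6]. The cases $a=0$ and $c=0$ are the barriers of magnetic chains in a purely transverse or longitudinal field [8,9]. To our knowledge, the general expressions have not been given before. At the reference point, $B_0=0.0741$.

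## V. Density response

(*Full model*) — We now allow arbitrary variations of both complex fields. Define

$$Q(\gamma)=G_F(q^2-\cos^2\gamma)-[c\sin\gamma-(b-a)\cos\gamma]^2.\tag{9}$$

The value $Q(\theta_F)=G_Fk^2-X_F^2(b-Z_F)^2$ is the Hessian determinant of $U$ in the false vacuum. The false vacuum is therefore locally stable when $Q(\theta_F)>0$.

Our main result is that, whenever $Q(\theta_F)>0$, $\eta\le1/25$ and $|b|\le1$,

$$\boxed{\,B_-\le B\le(1+11\eta^2)\,B_-\,},\qquad B_-=2\int_{\theta_1}^{\theta_F}\sqrt{2P}\,d\theta.\tag{10}$$

Here $\theta_1=2\gamma_1-\theta_F$, where $\gamma_1$ is the only zero of $Q$ in $(0,\theta_F)$, and

$$P=\bar\rho^2\,\frac{GG_F-M^2}{M+R},\qquad\bar\rho=\frac{2M+R}{3G},\qquad R=\sqrt{4M^2-3GG_F}.\tag{11}$$

For sodium the two bounds differ by less than 2%, however close the system is to the spinodal. The proof uses the classical inequality between an action and a length in the Jacobi metric (see, e.g., Ref. [10]) and has four steps.

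*Shape of the potential.* From the definitions,

$$GG_F-M^2=2G_Fv-N^2=4\sin^2\tfrac\chi2\,Q(\gamma),\tag{12}$$

so that

$$U=\frac G2\Big(\rho-\frac MG\Big)^2+\frac2G\sin^2\tfrac\chi2\,Q(\gamma).\tag{13}$$

The function $Q$ is a constant plus a sinusoid of period $\pi$. It is negative at $0$ and positive at $\theta_F$ and $\pi/2$. Hence $\gamma_1$ is unique and simple, and $Q>0$ on $(\gamma_1,\pi/2]$. Since $Q(\alpha)\le0$, we have $\theta_1\ge\theta_t$. It follows that $U\ge0$ for $\theta\ge\theta_1$, at every density.

The assumptions give $22\le\eta^{-1}-3\le G\le\eta^{-1}+1$ and $h-h_F\le2$. For $\theta\ge\theta_1$, Eqs. (4) and (5) give $v\le1$. Thus

$$1-\frac MG=\frac{v+h-h_F}{G_F+2(h-h_F)}\le\frac3{26}<\frac18.\tag{14}$$

Now fix $\theta\in[\theta_1,\theta_F]$ and minimize the cubic $\rho U$ over $\rho\ge1/9$. At $\rho=1/9$ it is at least $\frac{11}9(\frac78-\frac19)^2>0.7$, while at $\rho=1$ it equals $v<1/2$. The minimum is therefore interior. It lies at the larger root of

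$$\tfrac32G\rho^2-2M\rho+\tfrac12G_F=0,\tag{15}$$

which is $\bar\rho$. There $U=\bar\rho(M-R)/3$, so the minimum equals $P$. In particular $P\le v$, and $B_-\le B_0<4$.

*Lower bound.* A configuration that lies everywhere in the region $\rho\ge1/9$, $\theta\ge\theta_1$ has $K\ge0$. Every decay path thus contains a first configuration that touches the boundary of this region, at some point $x_0$.

For this configuration all terms of Eq. (1) are nonnegative. We drop the phase terms and apply the arithmetic-geometric mean inequality. The energy on each side of $x_0$ is then at least

$$\int\sqrt{2U}\,d\ell,\qquad d\ell^2=\frac{d\rho^2}{\rho}+\rho\,d\theta^2.$$

If $\theta(x_0)=\theta_1$, we use $d\ell\ge\sqrt\rho\,|d\theta|$ and $\rho U\ge P$ to obtain at least $B_-/2$. If $\rho(x_0)=1/9$, Eqs. (13) and (14) give at least

$$\sqrt{22}\int_{1/9}^{7/8}\Big(\frac78-\rho\Big)\frac{d\rho}{\sqrt\rho}>2.4>\frac{B_-}2.$$

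In both cases $K\ge B_-$.

*Upper bound.* Restrict the fields to be real and to lie on the curve $\rho=\bar\rho(\theta)$. The energy becomes that of a single field, $\int(\ell'^2/2+U)\,dx$. Its bounce $\ell_b(x)$ has energy

$$B_+=2\int_{\theta_1}^{\theta_F}\sqrt{2P}\sqrt{1+(\partial_\theta\ln\bar\rho)^2}\;d\theta.\tag{16}$$

The configurations $\ell_b(|x|+t)$, with $t$ decreasing from $\infty$ to $0$, join the false vacuum to the bounce with $K\le B_+$. We then insert a plateau of length $L$ at the center, which costs nothing because $U=0$ there.

Finally, we push the plateau beyond $\theta_1$ with a smooth bump of small height $e$. Since the zero of $U$ is simple, the energy changes by at most $C_1e^2/L-C_2eL$, with $C_{1,2}>0$. For large $L$ this change is negative throughout the deformation, and it brings $K$ below zero. Hence $B\le B_+$.

*Distance between the bounds.* Differentiating Eq. (15) gives

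$$\partial_\theta\ln\bar\rho=\frac{(2-3\bar\rho)\,\partial_\theta h-2\,\partial_\theta v}{R}.$$

On $[\theta_1,\theta_F]$ the factors are bounded as follows.

- $|\partial_\theta h|\le(1+|Z|)X\le3\sqrt3/4$.
- $\partial_\theta v=\sin2\gamma\sin^2(\chi/2)-(q^2-\cos^2\gamma)\sin\chi$ is a difference of two numbers in $[0,1]$, so $|\partial_\theta v|\le1$.
- Since $M^2\le GG_F$, we have $R\le M$. Then $7/12\le\bar\rho\le M/G\le\sqrt{26/22}$, and $|2-3\bar\rho|<1.27$.
- By Eq. (12), $R^2\ge G_F(G-8v)\ge(\eta^{-1}-3)(\eta^{-1}-7)$, so $\eta R>0.795$.

Together these give $|\partial_\theta\ln\bar\rho|<4.6\,\eta$. Equation (16) then implies $B_+\le(1+11\eta^2)B_-$, which completes the proof of Eq. (10).

The first consequence is that the two branches of the hysteresis cycle are inequivalent. At fixed $a$ and $c$, expanding the minimum of $\rho U$ gives $P=v-\frac\eta2(2v+h-h_F)^2+O(\eta^2)$. Therefore

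$$B=B_0-\frac\eta2\int(\theta'^2+h-h_F)^2dx+O(\eta^2),\tag{17}$$

with the integral taken on the profile (6). The slope $\partial_Zh=b-Z$ is small near the false vacuum for $b=+1$ and close to $-2$ for $b=-1$. At the reference point, Eq. (10) gives:

| Model | False vacuum | Barrier $B$ |
|---|---|---|
| Frozen density | either branch | 0.074 |
| Full | $\uparrow$ branch ($b=+1$) | 0.073 |
| Full | $\downarrow$ branch ($b=-1$) | 0.041 |

Freezing the density is thus accurate at this point on the branch used in Refs. [4,5], owing to the coincidence $a_{\uparrow\uparrow}=a_{\uparrow\downarrow}$. It fails on the other branch. At equal $n$, $\Omega_R$ and $|\delta_{\rm eff}|$, a barrier of $10\,k_BT$ on the first branch becomes $5.6\,k_BT$ on the second. The Arrhenius factors then differ by a factor of about 80.

The second consequence concerns the spinodal. As $Q(\theta_F)\to0$, we can linearize $Q$ in Eq. (10) and find

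$$B_-\simeq\frac{32}{15}\,\frac{Q(\theta_F)^{5/2}}{\sqrt{G_F}\,[\partial_\gamma Q(\theta_F)]^2}.\tag{18}$$

Unless $b=Z_F$, this happens at a detuning $a_s<a_c$ where $k>0$, so $\theta_F$ is still a smooth function of $a$. At a generic, simple zero, $Q(\theta_F)\propto a_s-a$. At fixed false-vacuum density, the barrier therefore ultimately vanishes with exponent $5/2$ instead of $5/4$. This law applies in the narrow window where $k^2$ is close to $X_F^2(b-Z_F)^2/G_F$.

## VI. Phase fluctuations

(*Incompressible limit*) — Out-of-plane fluctuations were included by Braun [8] for a magnetic chain with the field along the easy axis. Here the field is oblique.

The phase contributes $\frac12\int(X^2\phi'^2+cX\phi^2)\,dx$ to the second variation of Eq. (1). In terms of the displacement $X\phi$ on the Bloch sphere, the corresponding operator is

$$L_\perp=-\partial_x^2+\frac{X''+c}{X}=L_\parallel+W,\qquad L_\perp\ge\frac cX>0.\tag{19}$$

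The second equality follows from $\theta''=\partial_\theta V$. The phase therefore adds no unstable direction. The bubble has exactly one, because the zero mode $\theta'$ of $L_\parallel$ has one node.

Let $D_\perp$ be the determinant of $L_\perp$ divided by its false-vacuum value, and let $p=\sqrt{c/X}\le q$. We show that

$$\ln D_\perp=-I+\epsilon,\qquad I=\int(q-p)\,dx,\tag{20}$$

$$0\le\epsilon\le\frac9{32}\int\frac{\theta'^2\tan^2\theta}{p}\,dx\le\frac{9B_0\tan^2\theta_F}{32\,q}.\tag{21}$$

Consider the solution of $(X^2\phi')'=cX\phi$ that behaves as $e^{qx}$ for $x\to-\infty$. By the Gel'fand-Yaglom theorem [11], it behaves as $D_\perp e^{qx}$ for $x\to+\infty$. Both $\phi$ and $\phi'$ are positive, so we can write $\phi'/\phi=pe^w$, with $w(\pm\infty)=0$. The equation becomes

$$w'=-2p\sinh w-2r,\qquad r=\frac{3X'}{4X}.\tag{22}$$

Since $\int r\,dx=0$, integrating Eq. (22) gives $\int p\sinh w\,dx=0$. Hence

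$$\ln D_\perp=\int(pe^w-q)\,dx=-I+\int p(\cosh w-1)\,dx,$$

which shows that $\epsilon\ge0$.

Next, multiply Eq. (22) by $\sinh w$ and integrate. This gives $\int p\sinh^2w\,dx=-\int r\sinh w\,dx$. By the Cauchy-Schwarz inequality, $\int p\sinh^2w\,dx\le\int r^2/p\,dx$.

The first upper bound in Eq. (21) now follows from $\cosh w-1\le\frac12\sinh^2w$. The second holds because $\tan^2\theta/p$ increases with $|\theta|$, and $|\theta|\le\theta_F$.

At the reference point, $I\simeq1.66$ and $\epsilon<0.09$. Phase fluctuations multiply the rate by $D_\perp^{-1/2}$, which lies between 2.19 and 2.30.

## VII. Unstable dynamics

(*Incompressible limit*) — Since the phase is conjugate to the magnetization, no inertia has to be postulated. The linearized Landau-Lifshitz equation for $f=\delta\theta$ is $\partial_t^2f=-L_\perp L_\parallel f$. The growth rate $\sigma$ of the bubble thus satisfies

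$$\sigma^2=\max_f\frac{-\langle f,L_\parallel f\rangle}{\langle f,L_\perp^{-1}f\rangle}.\tag{23}$$

Two identities turn this into explicit bounds:

$$L_\parallel y=-\Lambda y,\qquad y=\cosh kx\,\sin^2\frac\chi2,\qquad\Lambda(x)=\frac{\sin2\alpha\,\sin\chi}{\cosh kx},\tag{24}$$

$$L_\perp\sin\chi=X_F(Z_F-Z).\tag{25}$$

For the first, note that $y\propto\theta'\coth kx$, and use $L_\parallel(\theta'\varphi)=-(\theta'^2\varphi')'/\theta'$ with $\theta'=2u'/(1+u^2)$. The second follows from $L_\perp X=c$, $L_\perp Z=Z-a$ and $\sin\chi=Z_FX-X_FZ$.

We insert in Eq. (23) either $f=y$, using $L_\perp^{-1}\le X/c$, or $f=f_0\equiv Z_F-Z$. This gives

$$\sigma^2\ge\max\left\{\frac{c\int\Lambda y^2dx}{\int Xy^2dx},\;\frac{-X_F\langle f_0,L_\parallel f_0\rangle}{\int f_0\sin\chi\,dx}\right\}.\tag{26}$$

The first entry is positive throughout the metastable region.

For the upper bound, the positivity of $y$ implies $L_\parallel+\Lambda\ge0$. The function $\Lambda\propto u/[(1+u^2)(k^2u-X_FZ_F)]$ decreases with $u$, so its maximum is $\Lambda_0=\sin2\alpha\,\sin2(\theta_F-\alpha)$.

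For normalized $f$, put $\lambda=-\langle f,L_\parallel f\rangle\le\Lambda_0$, and let $W_*=\max_xW\le1$. Then $\langle f,L_\perp^{-1}f\rangle\ge1/\langle f,L_\perp f\rangle\ge1/(W_*-\lambda)$, and therefore

$$\sigma^2\le\lambda_*(W_*-\lambda_*),\qquad\lambda_*=\min(\Lambda_0,W_*/2).\tag{27}$$

At the reference point, $W_*=3/4$ and $\Lambda_0=1/2$. With the second entry of Eq. (26), we obtain $0.326\le\sigma\le0.375$.

(*Full model*) — An upper bound also holds for any stationary state with positive components $\psi_i$, in any dimension and any trap. In physical units,

$$\hbar\sigma\le\mathcal E\equiv\tfrac12\big(g_{\uparrow\downarrow}-\sqrt{g_{\uparrow\uparrow}g_{\downarrow\downarrow}}\big)\,n_{\max},\tag{28}$$

where $n_{\max}$ is the largest total density in that state. The same energy scale governs the demixing of a uniform uncoupled mixture [12].

To prove it, write the stationary equation as $H\psi=0$. The operator $H$ has negative off-diagonal entries and a positive zero mode, so $H\ge0$. The squared Bogoliubov frequencies are then real. An unstable perturbation $(f+i\zeta)e^{\sigma t}$, with $f$ and $\zeta$ real, obeys

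$$\hbar\sigma f=H\zeta,\qquad\hbar\sigma\zeta=-(H+2\mathcal M)f,\qquad\mathcal M_{ij}=g_{ij}\psi_i\psi_j.$$

Subtracting from $\mathcal M$ the nonnegative matrix $\sqrt{g_{ii}g_{jj}}\,\psi_i\psi_j$ shows that $\mathcal M\ge-\mathcal E$. Hence

$$2\hbar\sigma\|f\|^2=2\langle f,H\zeta\rangle\le\langle f,Hf\rangle+\langle\zeta,H\zeta\rangle=-2\langle f,\mathcal Mf\rangle\le2\mathcal E\|f\|^2,$$

which is Eq. (28).

The static bubble becomes unstable to variations in imaginary time below $T_0=\hbar\sigma/2\pi k_B$, the usual criterion for the onset of quantum tunneling [13]. With $n_{\max}|\delta g|/2\pi\hbar\simeq1.2$ kHz, Eq. (28) gives $T_0\lesssim5$ nK. This is ten times lower than the estimate of 50 nK used in Refs. [4,5]. The bound does not exclude a discontinuous crossover [14] at a higher temperature.

## VIII. Decay rate

(*Incompressible limit*) — Let $\beta=E_0/k_BT$. For classical fields and large $\beta$, Langer's nucleation rate per unit length [1,8] is

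$$\Gamma=\frac\sigma{2\pi}\Big(\frac{\beta B_0}{2\pi D_\parallel D_\perp}\Big)^{1/2}e^{-\beta B_0}.$$

We use it for a false vacuum that stays thermalized, with damping too weak to change $\sigma$. Inserting Eqs. (8) and (20) gives

$$\Gamma=\frac{4\,\sigma\,k^{7/2}}{\pi^{3/2}\sin2\alpha}\;e^{(I-\epsilon)/2}\,\sqrt\beta\;e^{-\beta B_0}.\tag{29}$$

Every quantity here is either explicit or bounded on both sides by Eqs. (21), (26) and (27). At the reference point, in physical units,

$$\Gamma=(0.050\pm0.005)\,\frac{n|\delta g|}{\hbar\xi}\,\sqrt\beta\;e^{-0.0741\,\beta}.$$

The quoted interval is the range allowed by the bounds.

## IX. Future directions

We have determined the thermal barrier of the one-dimensional Gross-Pitaevskii mixture to relative accuracy $11\eta^2$, and bounded the complete one-loop prefactor in the incompressible limit. The most direct test is to compare lifetimes on the two branches of the hysteresis cycle, for which every frozen-density theory predicts equal values.

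Several questions remain open. At finite $\eta$ the exponent in Eq. (29) becomes $\beta B$, but we have not bounded the accompanying correction to the prefactor. An isolated one-dimensional system may also thermalize too slowly to reach Langer's rate [15]. Finally, a comparison with the existing data requires the axial trap and the transverse modes of the cloud, which we have not included. A uniform sample with tight transverse confinement would avoid this last complication.
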